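\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
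\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fl}{fl}

\title{Primitive Polynomials with Most Coefficients Prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count primitive polynomials of degree $n$ over $\Fq$ in which all but $\varepsilon n$ coefficients are fixed in advance. When $q$ is at least a fixed power of $n$ we obtain the expected asymptotic formula, also for primitive normal polynomials. The free positions must not be concentrated in an arithmetic progression, and in small characteristic we ask that many of them be adjacent. In characteristic two and in large characteristic it follows that any $(1/2-\varepsilon)n$ coefficients may be prescribed, and the constant $1/2$ is best possible. As an application we obtain block companion Singer cycles with most blocks prescribed.
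\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Fq$ be a finite field of characteristic $p$. A monic polynomial of degree $n$ over $\Fq$ is \emph{primitive} if it has a root generating $\F_{q^n}^*$, and \emph{normal} if its roots form a basis of $\F_{q^n}$ over $\Fq$. An invertible $n\times n$ matrix of order $q^n-1$ is a \emph{Singer cycle}. An \emph{$(m,d)$-block companion matrix} is a $d\times d$ array of $m\times m$ blocks with identity blocks just below the diagonal, arbitrary blocks $C_0,\dots,C_{d-1}$ in the last column, and zeros elsewhere.

Block companion Singer cycles are the generators of maximal period in Niederreiter's multiple recursive matrix method \cite{Ni}. Their number is known from the Splitting Subspace Theorem of Chen and Tseng \cite{CT}, which Arora, Ram and Venkateswarlu \cite{ARV} reproved and extended by counting unimodular polynomial matrices. In these counts the whole last column is allowed to vary. An efficient generator has most of that column fixed, usually at zero, and then even existence is difficult. For $m=1$ the problem reads as follows.

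\begin{question}\label{q:main}
How many coefficients of a primitive polynomial of degree $n$ can be prescribed, and in which positions?
\end{question}

Hansen and Mullen \cite{HM} conjectured that, with a few exceptions, any one coefficient can be prescribed. The proof was completed by Cohen \cite{Co} and by Cohen and Pre\v sern \cite{CP}. For $q$ large in terms of $n$, Fan, Han and Feng \cite{FHF} showed that the first $\lfloor n/2\rfloor$ coefficients of a primitive normal polynomial can be prescribed, the first being nonzero. This is about the limit of Weil's bound for character sums.

More is known if we ask only for an irreducible polynomial. In arbitrary positions, Pollack \cite{Po} could prescribe $(1-\varepsilon)\sqrt n$ coefficients, and Ha \cite{Ha} could prescribe $(1/4-\varepsilon)n$ when $q\ge q_0(\varepsilon)$. For fixed $n$ and $q\to\infty$, a few free coefficients of low degree suffice \cite{BBR}. The closest result to ours is due to Sawin \cite[Thm.~1.2]{Sa}. It allows the \emph{first} $(1-\varepsilon)n$ coefficients of an irreducible polynomial to be prescribed when $p\ge C$ and $q\ge n^C$, where $C$ depends on $\varepsilon$. We work in the same range of $q$, but treat primitive polynomials, scattered positions and all characteristics.

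For $S\subseteq\{1,\dots,n-2\}$ let $V_S$ be the span of the monomials $x^j$ with $j\in S$. We count in $a+V_S$, where $a$ is monic of degree $n$. Some condition on $S$ is necessary. If $d\ge 2$ divides $n$ and every element of $S$, then each member of $x^n+a_0+V_S$ is a polynomial in $x^d$, and so is not primitive.

\begin{definition}
The set $S$ is \emph{$\varepsilon$-aperiodic} if, for every $d\ge2$, each residue class modulo $d$ misses at least $\varepsilon n$ elements of $S$. It is \emph{$(\varepsilon,p)$-paired} if each residue class modulo $p$ misses at least $\varepsilon n$ of the integers $j$ for which $j,j+1\in S$.
\end{definition}

Write $\phi$ for Euler's function and $\phi_q$ for its analogue on $\Fq[x]$. The constants $C$ and $\delta$, and all implied constants, depend only on $\varepsilon$.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there exist $C,\delta>0$ with the following property. Let $n\ge C$ and $q\ge n^C$. Suppose that $S$ is $(\varepsilon,p)$-paired, or that $S$ is $\varepsilon$-aperiodic and $p\ge C$. Let $a\in\Fq[x]$ be monic of degree $n$, and suppose that $(-1)^na(0)$ generates $\Fq^*$. Then the number of primitive polynomials in $a+V_S$ is
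\[
\frac{\phi(q^n-1)}{n\,\phi(q-1)}\,q^{|S|+1-n}\bigl(1+O(q^{-\delta})\bigr).
\]
If the coefficient of $x^{n-1}$ in $a$ is nonzero, the number of primitive normal polynomials in $a+V_S$ is given by the same expression multiplied by $\phi_q(x^n-1)/(q^n-q^{n-1})$.
\end{theorem}

The conditions on $a$ are necessary. Put $\theta_2=1/2$, and $\theta_p=(p-1)/(2p)$ for odd $p$.

\begin{corollary}\label{cor:half}
For every $\varepsilon>0$ there is a $C$ such that the following holds for $n\ge C$ and $q\ge n^C$. Let $I\subseteq\{0,\dots,n-1\}$ have at most $(\theta_p-\varepsilon)n$ elements, or omit $\varepsilon n$ consecutive positions. Then the coefficients of a primitive polynomial of degree $n$ in the positions $I$ can be prescribed arbitrarily, subject only to the condition on the constant term. The polynomial can be taken normal unless the coefficient of $x^{n-1}$ is prescribed to be zero.
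\end{corollary}

For even $n$ the $n/2$ coefficients of odd degree cannot all vanish. So the proportion $\theta_p$ is optimal for $p=2$, and is optimal in the limit $p\to\infty$.

Theorem \ref{th:main} follows from an equidistribution theorem for the roots. For $\alpha\in\F_{q^n}$ put $f_\alpha=\prod_{i=0}^{n-1}(x-\alpha^{q^i})$. Fix a nontrivial additive character $\psi$ of $\Fq$, and let $\Tr$ denote the trace from $\F_{q^n}$ to $\Fq$.

\begin{theorem}\label{th:sums}
Let $n,q,S$ be as in Theorem \ref{th:main}, and let $a$ be monic of degree $n$ with $a(0)\ne0$. The set $\cR=\{\alpha\in\F_{q^n}:f_\alpha\in a+V_S\}$ has $q^{|S|}(1+O(q^{-\delta}))$ elements. If $\chi$ is a character of $\F_{q^n}^*$ and $b\in\F_{q^n}$, then
\[
\Bigl|\sum_{\alpha\in\cR}\chi(\alpha)\psi(\Tr(b\alpha))\Bigr|\le q^{|S|-\delta n},
\]
unless both $\chi^q=\chi$ and $b\in\Fq$.
\end{theorem}

In the excluded case the summand is constant. Note that $\cR$ may be far smaller than $q^{n/2}$.

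As in Hast and Matei \cite{HaM} and Sawin \cite{Sa,Sa2}, we study the cohomology of the variety of ordered roots. We also use the idea, found in \cite{Sa} and in Katz's appendix to \cite{Ho}, of bounding cohomological degrees by the dimension of the support of vanishing cycles. For scattered positions the variety is very singular at infinity, so we cannot compare it with a smooth one. We show instead that a cohomology class of high degree would force a certain monodromy when pairs of roots collide at generic points (Section \ref{sec:vanishing}), and that this monodromy does not occur (Section \ref{sec:cycles}). Sections \ref{sec:regular} and \ref{sec:divisibility} supply the combinatorics and linear algebra. The theorems are deduced in Section \ref{sec:count}, and Section \ref{sec:singer} returns to Singer cycles.

\section{Regular Sets of Positions}\label{sec:regular}
Throughout, $n$ is large in terms of $\varepsilon$. We first replace the two hypotheses on $S$ by a single one.

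\begin{definition}
Let $\eta>0$. An integer $h$ is \emph{popular} for $S$ if each residue class modulo $p$ misses at least $\eta n$ elements of $S\cap(S-h)$. The set $S$ is \emph{$\eta$-regular} if the following conditions hold.
\begin{enumerate}[(R1)]
\item Every integer $h$ with $|h|\le n$ is a sum of at most $1/\eta$ popular integers.
\item For $1\le k\le\eta n$, the interval $[\min S,\min S+k)$ contains at least $\eta k$ elements $j\in S$ with $p\nmid j$, and $(\max S-k,\max S]$ contains at least $\eta k$ elements $j\in S$ with $p\nmid n-j$.
\end{enumerate}
\end{definition}

The set of popular integers is symmetric. If it is nonempty then it contains $0$, and $|S|\ge\eta n$.

\begin{lemma}\label{lem:regular}
If $C$ is large, a set $S$ as in Theorem \ref{th:main} has an $\eta$-regular subset, where $\eta=\varepsilon^2/200$.
\end{lemma}
\begin{proof}
Let $u\le n$ be maximal such that $[0,u)$ contains at most $\varepsilon u/20$ elements of $S$ prime to $p$. Then each interval $[u,u+k)\subseteq[0,n)$ contains more than $\varepsilon k/20$ such elements. Define $u'$ in the same way for $n-S$, and put $S'=S\cap[u,n-u']$. The cut at each end removes at most $\varepsilon n/20+n/p+1$ elements. It also destroys at most $\varepsilon n/10+1$ pairs $\{j,j+1\}$, since each pair has a member prime to $p$. Hence $S'$ satisfies the same hypothesis as $S$ with $\varepsilon_1=\varepsilon/2$ in place of $\varepsilon$, and it satisfies (R2).

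Put $B=S'$ in the aperiodic case, and $B=S'\cap(S'-1)$ in the paired case. Let $H$ be the set of $h$ with $|B\cap(B-h)|\ge\varepsilon_1^2n/4$. At most $\varepsilon_1^2n^2/2$ pairs in $B^2$ have their difference outside $H$, so $|H|\ge\varepsilon_1^2n/2$. Every $h\in H$ is popular for $S'$. In the aperiodic case this holds because $p$ is large. In the paired case it holds because $S'\cap(S'-h)$ contains $j$ and $j+1$ for each $j\in B\cap(B-h)$.

The popular integers have greatest common divisor $1$. Indeed, $1$ is popular in the paired case. In the aperiodic case, for each $d\ge2$ at least $\varepsilon_1^2n^2$ pairs in $B^2$ have difference not divisible by $d$.

Let $h_0$ be the largest popular integer, so $\varepsilon_1^2n/5\le h_0\le n$. The popular integers give a symmetric generating set of $\mathbb Z/h_0\mathbb Z$ of density at least $\varepsilon_1^2/6$. In its Cayley graph, the neighbourhoods of every third vertex of a shortest path are disjoint, so the diameter is at most $18/\varepsilon_1^2$. Thus an integer $h$ with $|h|\le n$ is a sum of at most $18/\varepsilon_1^2$ popular integers and at most $23/\varepsilon_1^2$ copies of $\pm h_0$. This proves (R1).
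\end{proof}

Theorems \ref{th:main} and \ref{th:sums} for a subset of $S$ imply the same statements for $S$, on summing over the discarded coefficients. \emph{We therefore assume that $S$ is $\eta$-regular and $a(0)\neq0$.} Let $\kk=\overline{\F}_q$, and put
\[
N=|S|,\qquad V=V_S,\qquad \cA=a+V,\qquad W=\langle a\rangle\oplus V .
\]
We use the same letters for these spaces over any extension field of $\Fq$.

\section{Divisibility Conditions}\label{sec:divisibility}
For a polynomial $G$ over an extension $K$ of $\kk$, let $\rho(G)$ be the rank of the map $V\to K[x]/(G)$. It is the number of conditions imposed on $V$ by divisibility by $G$.

\begin{lemma}\label{lem:generic}
Let $h$ be popular, and let $V'$ be a subspace of codimension $t$ in $V_{S\cap(S-h)}$ defined over $K$. Let $c_1,\dots,c_m$ be algebraically independent over $K$, with $t+2m\le\eta n/3$. Then divisibility by $\prod_l(x-c_l)^2$ imposes $2m$ independent conditions on $V'$.
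\end{lemma}
\begin{proof}
By induction we may take $m=1$. We can split $S\cap(S-h)$ into two parts of size at least $\eta n/3$ which meet no common residue class modulo $p$. (If some class is that large, take it as one part; otherwise collect classes one at a time.) The space $V'$ contains nonzero polynomials $v_1$ and $v_2$ supported on the respective parts. Comparing exponents modulo $p$ shows that $v_1/v_2\notin K(x^p)$. Hence $v_1'v_2-v_1v_2'$ is nonzero, and it does not vanish at $c_1$.
\end{proof}

The next lemma says that a polynomial imposing few conditions beyond those due to its generic roots has few other roots. It is in the spirit of the linear form of Kneser's theorem \cite{HLX}. Put $\gamma=1/1000$.

\begin{lemma}\label{lem:kneser}
There is a constant $0<\beta\le\eta/200$, depending only on $\eta$, with the following property. Let $G$ have degree $g\le\eta n/6$, with $G(0)\ne0$. Suppose that $G$ is divisible by $Q=\prod_{l=1}^m(x-c_l)^e$, where $e\in\{1,2\}$ and the $c_l$ are algebraically independent over $\kk$. Then $\rho(G)\ge\deg Q$, and
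\[
\rho(G)\le\deg Q+\beta g\quad\Longrightarrow\quad\deg Q\ge(1-\gamma)g .
\]
\end{lemma}
\begin{proof}
Let $U$ be the image of $V$ in $K[x]/(G)$, a ring in which $x$ is a unit. Put $\partial(h)=\dim(U+x^hU)-\dim U$, and note that $\partial(h+h')\le\partial(h)+\partial(h')$. If $h$ is popular, the image of $V_{S\cap(S-h)}$ has dimension at least $\deg Q$ by Lemma \ref{lem:generic}, and it lies in $U\cap x^{-h}U$. This proves the first claim. If $\rho(G)\le\deg Q+\beta g$, it also gives $\partial(h)\le\beta g$ for popular $h$. By (R1) we then have $\partial(h)\le\beta g/\eta$ whenever $|h|\le n$.

For $h$ uniformly random in $[-n,n]$, each $j\in[0,g)$ lies in $S+h$ with probability at least $\eta/3$. So there are $L=\lceil3\eta^{-1}\log(2/\gamma)\rceil$ such translates $S+h_i$ covering at least $(1-\gamma/2)g$ elements of $[0,g)$. The monomials of degree less than $g$ are independent modulo $G$, whence
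\[
(1-\gamma/2)g\le\dim\Bigl(U+\sum_ix^{h_i}U\Bigr)\le\deg Q+\beta g(1+L/\eta).
\]
It suffices to choose $\beta$ with $\beta(1+L/\eta)\le\gamma/2$.
\end{proof}

We draw three consequences. In each proof we bound the dimension of a constructible set by bounding the transcendence degree of its points.

\begin{lemma}\label{lem:corank}
Let $k\le\eta n/6$. The set of pairs $(A,f)$ in which $f\in\cA$, the polynomial $A$ is a monic divisor of $f$ of degree $k$, and $\rho(A)<(1-\gamma)k$, has dimension less than $N-\beta k$.
\end{lemma}
\begin{proof}
Let $m$ be the transcendence degree of the roots of $A$. Apply Lemma \ref{lem:kneser} with $e=1$ to a transcendence basis chosen among them. We get $m\le\rho(A)<(1-\gamma)k$, and hence $\rho(A)>m+\beta k$. Given $A$, the polynomial $f$ lies in an affine space of dimension $N-\rho(A)$.
\end{proof}

Let $c_1,\dots,c_s$ be algebraically independent over $\kk$, and put $Q^0=\prod_l(x-c_l)^2$. For a nonzero $w\in W$ divisible by $Q^0$, let $M(w)$ be the product of $(x-z)^{\ord_zw}$ over all nonzero multiple roots $z$ of $w$, \emph{except} those $c_l$ which have multiplicity exactly two.

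\begin{lemma}\label{lem:multiple}
Let $4\le s\le\eta n/20$. The set of $[w]\in\PP(W)$ with $Q^0\mid w$ and $\deg M(w)\ge s/20$ has dimension at most $N-2s-\beta s$.
\end{lemma}
\begin{proof}
Choose a divisor $P$ of $M(w)$ with $s/20\le\deg P\le s/20+3$, in which every root is at least double, and at least triple if it is one of the $c_l$. The least common multiple $G$ of $P$ and $Q^0$ has degree $g$ with $2s+s/60\le g\le3s$. Let $b_1,\dots,b_m$ be a transcendence basis over $\kk(c)$ chosen among the roots of $P$. Then $Q^0\prod_i(x-b_i)^2$ divides $G$, so $\rho(G)=2s+2m+t$ with $t\ge0$. The transcendence degree of $[w]$ over $\kk(c)$ is at most
\[
m+N-\rho(G)=N-2s-m-t .
\]
By Lemma \ref{lem:kneser}, either $t>\beta g$ or $2s+2m\ge(1-\gamma)g$. In the second case $m\ge s/150$. In both cases $m+t\ge\beta s$.
\end{proof}

\begin{lemma}\label{lem:relations}
Let $1\le k\le\eta n/6$. Consider pairs $(A,\omega)$ in which $A\in\Fq[x]$ is monic and squarefree of degree $k$ with $A(0)\ne0$, and $\omega$ is a linear form on $\Fq[x]/(A)$ that vanishes on $V$ and does not factor through a proper divisor of $A$. There are at most $n^{2k}q^{(1-\beta)k}$ such pairs.
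\end{lemma}
\begin{proof}
These pairs are the rational points of an open subset $Z$ of a closed set in $\Aff^{2k}$ defined by equations of degree at most $n$. By B\'ezout's inequality \cite{He}, the degrees of the components of that closed set sum to at most $n^{2k}$, and a component of dimension $i$ and degree $D$ has at most $Dq^i$ rational points. So it suffices to prove $\dim Z\le(1-\beta)k$.

At a point of $Z$ write $\omega=\sum_{i=1}^k\xi_i\ev_{z_i}$, where $\ev_z$ is evaluation at $z$, the $z_i$ are the roots of $A$, and every $\xi_i$ is nonzero. Let $z_1,\dots,z_m$ be a transcendence basis among the roots. The point has transcendence degree at most $m+k-\rho(A)$. If this exceeds $(1-\beta)k$, then $m\ge(1-\gamma)k$ by Lemma \ref{lem:kneser}.

By Lemma \ref{lem:generic}, the map $(z_i,\xi_i)_{i\le m}\mapsto\sum_{i\le m}\xi_i\ev_{z_i}\in V^*$ has injective differential at our point. Its value therefore has transcendence degree at least $m$. But this value equals $-\sum_{i>m}\xi_i\ev_{z_i}$, so $m\le2(k-m)$. This is a contradiction.
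\end{proof}

\section{A Vanishing Theorem}\label{sec:vanishing}
Fix a prime $\ell\ne p$ and work with $\Ql$-sheaves on varieties over $\kk$. An \emph{elementary sheaf} on $\Gm$ is the tensor product of a Kummer sheaf of finite order and an Artin--Schreier sheaf $\cL_\psi(bz)$ with $b\in\kk$. Put $r=\lfloor\eta n/20\rfloor$ and
\[
X=\Bigl\{(z_1,\dots,z_n)\in\Gm^n:\prod_i(x-z_i)\in\cA\Bigr\}.
\]
This variety is finite over $\cA$, and the symmetric group acts on it.

\begin{theorem}\label{th:vanishing}
Let $j\ge2N-\beta r/4$.
\begin{enumerate}[(i)]
\item If $\cL_1,\dots,\cL_n$ are elementary and $\cL_{2l-1}\not\cong\cL_{2l}$ for $1\le l\le r$, then $H^j_c(X,\cL_1\boxtimes\dots\boxtimes\cL_n)=0$.
\item No nonzero element of $H^j_c(X,\Ql)$ is sent to its negative by each of the transpositions $(2l-1\;\,2l)$, $1\le l\le r$.
\end{enumerate}
\end{theorem}

We collect the facts on perverse sheaves that we need. For a function $\tau$ on a variety, $\Phi_\tau$ denotes the vanishing cycle functor along $\tau=0$, shifted by $-1$.
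\begin{enumerate}[(F1)]
\item Let $\cM[m]\in\pD^{\ge0}$ on a smooth variety of dimension $m$, and let $Z$ be a smooth affine locally closed subvariety. Then $H^i_c(Z,\cM)=0$ for $i<\dim Z$ \cite[4.1.1, 4.1.10]{BBD}.
\item Let $g$ be proper and $\cM\in\pD^{\le m}$. If the fibres of $g$ meet the support of $\cM$ in dimension at most $d$, then $Rg_*\cM\in\pD^{\le m+d}$ \cite[4.2.4]{BBD}.
\item The functor $\Phi_\tau$ is exact for the perverse $t$-structure \cite[4.6]{Il}. It commutes with proper direct image and smooth inverse image \cite[XIII]{SGA7}.
\item If $\tau$ is the projection $Z\times\Aff^1\to\Aff^1$ and $\cM$ is pulled back from $Z$, then $\Phi_\tau\cM=0$ \cite[Th.~finitude, 2.16]{SGA4}.
\item If $\tau$ is a nondegenerate quadratic form in an even number of variables, then $\Phi_\tau\Ql$ has nonzero stalk at the origin \cite[XV]{SGA7}.
\end{enumerate}

The first step shows that a class of high degree survives when most variables are fixed at generic values. The use of generic affine cells is in the spirit of Beilinson's basic lemma \cite{Be}.

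\begin{lemma}\label{lem:freeze}
Let $\cG$ be a constructible complex on $P=(\PP^2)^r$ whose cohomology sheaves vanish in degrees greater than $b$. Suppose $H^j(P,\cG)\ne0$. Then there are a set $J\subseteq\{1,\dots,r\}$ with $r-|J|\le b+4r-j$ and an integer $j'\ge j-4|J|$ with the following property. If $F$ is the geometric generic fibre of $P\to(\PP^2)^J$, then the representation $H^{j'}(F,\cG)$ of the Galois group of $\kk((\PP^2)^J)$ has a nonzero trivial subquotient.
\end{lemma}
\begin{proof}
Let $\cM$ be the Verdier dual of $\cG$ shifted by $-b-4r$, and put $i=b+4r-j$. Then $\cM[2r]\in\pD^{\ge0}$ and $H^i(P,\cM)\ne0$. Extend scalars to $K=\kk(P)$, and let $(c_1,\dots,c_r)\in P(K)$ be the generic point. The Galois group of $K$ acts trivially on the geometric cohomology $H^i(P,\cM)$.

For $I\subseteq\{1,\dots,r\}$ let $P_I$ be the closed set where the $l$th coordinate equals $c_l$ for all $l\notin I$. Let $P_I^\circ\subseteq P_I$ be the open set where it differs from $c_l$ for all $l\in I$. The $P_I^\circ$ stratify $P$ over $K$, so some $H^i_c(P_I^\circ,\cM)$ has a trivial subquotient. Since $P_I^\circ$ is a disjoint union of affine spaces of dimension at least $|I|$, (F1) gives $|I|\le i$.

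The constant sheaf of $P_I^\circ$, extended by zero, has a resolution whose term in degree $t$ is the sum of the constant sheaves of the $P_{I'}$ with $I'\subseteq I$ and $|I\setminus I'|=t$. Hence some $H^{i'}(P_{I'},\cM)$ with $I'\subseteq I$ and $i'\le i$ has a trivial subquotient. Let $J$ be the complement of $I'$. Then $P_{I'}$ is a base change of the generic fibre over $(\PP^2)^J$, and the Galois group of $K$ surjects onto that of $\kk((\PP^2)^J)$. Duality commutes with restriction to this fibre up to a shift by $4|J|$. So $H^{i'}(F,\cM)$ is dual to $H^{b+4r-i'-4|J|}(F,\cG)$, which proves the lemma.
\end{proof}

We treat the two parts of Theorem \ref{th:vanishing} together, taking every $\cL_i$ trivial in part (ii). Let $\cQ\subset\PP^2$ be the variety of monic quadratics with nonzero constant term, and let $\nu:\Gm^2\to\cQ$ send $(z,z')$ to $(x-z)(x-z')$. Write $\nu_*\Ql=\Ql\oplus\sgn$. Put
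\[
E_l=\nu_*(\cL_{2l-1}\boxtimes\cL_{2l})\ \text{ in case (i)},\qquad E_l=\sgn\ \text{ in case (ii)}.
\]
Let $E_l^\vee$ be defined in the same way from the inverses of the $\cL_i$. The generic stalk of $E_l$ is an irreducible Galois representation with finite image, and that of $E_l^\vee$ is its dual.

For $s\le r$ let
\[
Y_s=\{(Q_1,\dots,Q_s,f)\in\cQ^s\times\cA:Q_1\cdots Q_s\mid f\}.
\]
The orderings $(z_{2s+1},\dots,z_n)$ of the roots of $f/(Q_1\cdots Q_s)$ form a finite cover of $Y_s$. Let $\cF_s$ be the direct image of $\cL_{2s+1}\boxtimes\dots\boxtimes\cL_n$ from this cover. Let $Y_s^{\rm gen}$ be the geometric generic fibre of $Y_s\to\cQ^s$.

\begin{proposition}\label{pr:local}
Let $r/2\le s\le r$ and $j>2(N-2s)-\beta s$. The generic stalk of $E_1^\vee\boxtimes\dots\boxtimes E_s^\vee$ is not a subquotient of the Galois representation $H^j_c(Y_s^{\rm gen},\cF_s)$.
\end{proposition}

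We prove this in the next section.

\begin{proof}[Proof of Theorem \ref{th:vanishing}]
The space in question is $H^j_c(Y_r,\cF_r\otimes E)$, where $E=E_1\boxtimes\dots\boxtimes E_r$. Suppose it is nonzero. Let $Y'\subseteq Y_r$ be the open set where $\rho(Q_1\cdots Q_r)\ge2(1-\gamma)r$. By Lemma \ref{lem:corank} its complement has dimension less than $N-2\beta r$. So replacing $Y_r$ by $Y'$ does not change $H^j_c$. Nor does it change the compactly supported cohomology of the generic fibre over any $\cQ^J$ in degrees at least $j-4|J|$.

Let $\cG$ be the direct image with compact supports of $\cF_r\otimes E$ under $Y'\to(\PP^2)^r$. The fibres of this map have dimension at most $N-2(1-\gamma)r$. Thus Lemma \ref{lem:freeze} applies with $b=\lfloor2N-4r+4\gamma r\rfloor$, and gives a set $J$ with $r-|J|\le4\gamma r+\beta r/4\le r/2$. Renumber so that $J=\{1,\dots,s\}$.

The direct image of $\cF_r\otimes(E_{s+1}\boxtimes\dots\boxtimes E_r)$ under the finite map $Y_r\to Y_s$ is a direct summand of $\cF_s$. So for some $j'\ge2(N-2s)-\beta r/4$, the tensor product of $H^{j'}_c(Y_s^{\rm gen},\cF_s)$ with the generic stalk of $E_1\boxtimes\dots\boxtimes E_s$ has a trivial subquotient. That stalk is irreducible with finite image, so its dual is a subquotient of $H^{j'}_c(Y_s^{\rm gen},\cF_s)$. This contradicts Proposition \ref{pr:local}.
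\end{proof}

\section{Vanishing Cycles at Generic Double Roots}\label{sec:cycles}
We compactify $\cA$ by $\PP(W)$, and write $w=Ta+v$ with $v\in V$. When $T=0$, many roots of $w$ may lie at $0$ and at $\infty$. We begin by showing that these clusters are insensitive to most changes in $v$.

Put $D=\min S$. For a polynomial $u$ define the Wronskian
\[
\Omega(u)=Dua+x(u'a-ua').
\]
Its role resembles that of the logarithmic derivative in \cite{Sa}. The next lemma is a form of Tougeron's implicit function theorem \cite{To}. Over a henselian local ring, the \emph{Weierstrass factor} at a point, of a polynomial with nonzero reduction, is the monic factor lifting the full power of the corresponding linear factor of the reduction.

\begin{lemma}\label{lem:cluster}
Let $(R,\mathfrak m)$ be a henselian local $\kk$-algebra, let $T,t\in\mathfrak m$, and let $u,h\in R[x]$. Suppose that $\Omega(u)$ is nonzero modulo $\mathfrak m$, with Weierstrass factor $P$ at $0$. Put $u_t=u+txP^2h$.
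\begin{enumerate}[(i)]
\item The Weierstrass factor of $\Omega(u_t)$ at $0$ is $P$.
\item Let $\cO$ and $\cO_t$ be the quotients of $R[x]$ by the Weierstrass factors at $0$ of $Ta+x^Du$ and $Ta+x^Du_t$. There is an $R$-isomorphism $\cO_t\to\cO$ sending $x$ into $x+tx^2\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $P$ divides $\Omega(xP^2h)$. For (ii) we seek a root $x_1=x(1+e)\in\cO$ of $Ta+x^Du_t$. In $\cO$ we have $Ta(x)=-x^Du(x)$, and $a(x)$ is a unit. So it suffices to solve
\[
a(x)(1+e)^Du_t(x_1)-a(x_1)u(x)=0 .
\]
With $u$ in place of $u_t$, the left side is a polynomial in $e$ with constant term $0$ and linear term $\Omega(u)e$. Write $\Omega(u)=P\Omega_1$, where $\Omega_1$ is a unit of $\cO$, and substitute $e=P(x)\zeta$. Then $P(x_1)$ is $P(x)$ times a polynomial in $\zeta$, and the left side becomes
\[
P(x)^2\bigl(\Omega_1\zeta+\zeta^2G_1(\zeta)+txG_2(\zeta)\bigr),\qquad G_1,G_2\in\cO[\zeta].
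\]
By Hensel's lemma the second factor has a root in the maximal ideal of $\cO$, and this root lies in $tx\cO$. We obtain a map $\cO_t\to\cO$ with $x\mapsto x_1$. It is an isomorphism modulo $\mathfrak m$, and both rings are finite and free over $R$.
\end{proof}

The lemma also applies at $\infty$, after replacing $x$ by $\check x=1/x$, the set $S$ by $n-S$, and each $w\in W$ by $\check x^nw(1/\check x)$. For $v\in V$, let $m_0(v)$ be the order of $\Omega(x^{-D}v)$ at $0$, and let $m_\infty(v)$ be the corresponding order at $\infty$.

Fix $s$ as in Proposition \ref{pr:local}, and put $d=N-2s$. Extend scalars to an algebraically closed field containing elements $c_1,\dots,c_s,\xi_1,\dots,\xi_s$ that are algebraically independent over $\kk$. Let $\cQ'\subseteq\cQ^s$ be the open set where $\rho(Q_1\cdots Q_s)=2s$. By Lemma \ref{lem:generic} it contains the point $\mathbf c=((x-c_l)^2)_{l\le s}$. Put
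\[
\overline Y=\{(Q_1,\dots,Q_s,[w])\in\cQ'\times\PP(W):Q_1\cdots Q_s\mid w\}.
\]
The projection $g:\overline Y\to\cQ'$ is a $\PP^d$-bundle, so $\overline Y$ is smooth of dimension $N$. Let $\cK$ be the extension by zero of $\cF_s$ from the open set $T\ne0$. We shall take vanishing cycles for the function
\[
\tau=\sum_{l=1}^s\xi_lQ_l(c_l),
\]
which vanishes at $\mathbf c$.

We need one auxiliary construction. For $v\in V$, regard $x^{-D}v$ as a binary form $\tilde v$ of degree $\max S-D$. Let $k\le s/10$, and let $\PP^k$ parametrize binary forms $\cP$ of degree $k$. For generic $\cP$, the space $\{v\in V:\cP\mid\tilde v\}$ has codimension $k$, by Lemma \ref{lem:generic}. Let $\Gamma_k$ be the closure of the graph of the resulting rational map from $\PP^k$ to the Grassmannian of $V$. It is proper and surjective over $\PP^k$, and has dimension $k$. For each $(\cP,L)\in\Gamma_k$, the form $\cP$ divides $\tilde v$ for all $v\in L$. The union $\Sigma\subseteq V^*$ of the annihilators $L^\perp$, over all $k\le s/10$ and $(\cP,L)\in\Gamma_k$, is a cone of dimension at most $s/5$ defined over $\kk$.

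Let $[w]\in g^{-1}(\mathbf c)$. Call an index $l$ \emph{isolated} if $c_l$ is a root of $w$ of multiplicity exactly two, and put $w_l=w/(x-c_l)^2$. Define
\[
\lambda_w=\sum_{l\text{ isolated}}\frac{\xi_l}{w_l(c_l)}\ev_{c_l}\in V^*.
\]
Call $[w]$ \emph{exceptional} if at least one of the following holds:
\begin{enumerate}[(a)]
\item $T=0$ and $\max(m_0(w),m_\infty(w))\ge s/100$;
\item $\deg M(w)\ge s/20$;
\item $\lambda_w\in\Sigma$.
\end{enumerate}

\begin{lemma}\label{lem:exceptional}
The exceptional points form a set of dimension at most $d-\beta s$.
\end{lemma}
\begin{proof}
Put $k=\lceil s/100\rceil$. If $j\in S$ and $p\nmid j$, then $\Omega(x^{j-D})=x^{j-D}(ja-xa')$ has order exactly $j-D$. By (R2), the condition $m_0(v)\ge k$ therefore defines a subspace of $V$ over $\kk$ whose codimension lies between $\eta k$ and $k$. By Lemma \ref{lem:generic}, divisibility by $Q^0$ imposes $2s$ further conditions. The same holds at $\infty$. This deals with (a), and (b) is Lemma \ref{lem:multiple}.

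If (b) fails, fewer than $s/60$ indices are not isolated. The forms $\ev_{c_l}$ are independent on $V$. So for a fixed such $w$, the vectors $\xi\in\Aff^s$ with $\lambda_w\in\Sigma$ form a set of dimension at most $s/5+s/60<s/2$. The pairs $([w],\xi)$ of this kind thus form a set of dimension less than $d+s/2$, defined over $\kk(c)$. Since our $\xi$ is generic over $\kk(c)$, the fibre over it has dimension less than $d-s/2$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The complex $\Phi_\tau\cK$ vanishes near each point of $g^{-1}(\mathbf c)$ that is not exceptional.
\end{lemma}
\begin{proof}
We construct a local flow that preserves $\cK$ and changes $\tau$. By (F3) we may replace $\PP(W)$ by $W\setminus\{0\}$. Let $y=(\mathbf c,w_0)$ be the point in question, and let $U$ be a small connected \'etale neighbourhood of $y$.

\emph{The part to be held fixed.} On $U$, the factor $M(w_0)$ of $w_0$ lifts to a monic factor $M$ of $w$. If $T(y)\ne0$, put $\cP=M$. If $T(y)=0$, let $P_0$ and $P_\infty$ be the Weierstrass factors of the two Wronskians of $v$, and put
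\[
\cP=M\cdot xP_0^2\cdot\check xP_\infty^2,
\]
the product being taken as binary forms. Since (a) and (b) fail, $\cP$ has degree $k\le s/10$, and it defines a morphism $U\to\PP^k$. Put $U'=U\times_{\PP^k}\Gamma_k$, and let $\pi:U'\to U$ be the projection.

The map $\pi$ is proper and surjective, and $U$ is smooth. So $\Ql\to R\pi_*\Ql$ has a left inverse, given by the normalized trace from a subvariety of $U'$ that is generically finite over $U$. By the projection formula, $\cK$ is a direct summand of $R\pi_*\pi^*\cK$. By (F3) it now suffices to show that $\Phi_\tau\pi^*\cK$ vanishes near each point $y'$ over $y$.

\emph{The flow.} Let $L$ be the subspace of $V$ attached to $y'$. Since (c) fails, $\lambda_{w_0}$ is nonzero on $L$. Choose a local section $\mathbf v$ of the tautological bundle on $\Gamma_k$ with $\lambda_{w_0}(\mathbf v(y'))\ne0$. Then $\cP$ divides $\tilde{\mathbf v}$.

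Let $R$ be the strict henselization of $U'\times\Aff^1$ at $(y',0)$, with $t$ the coordinate on $\Aff^1$. Let $\pr:\Spec R\to U'$ be the projection. Define a second map $\fl:\Spec R\to U'$ by replacing $w$ with $w+t\mathbf v$ and treating the other coordinates as follows.
\begin{itemize}
\item For isolated $l$, take $Q_l$ to be the Weierstrass factor of $w+t\mathbf v$ at $c_l$.
\item Leave the remaining $Q_l$ unchanged. Their product divides $M$, which divides both $w$ and $\mathbf v$.
\item Leave the point of $\Gamma_k$ unchanged. This is possible because $M$ is unchanged, and so are $P_0$ and $P_\infty$ by Lemma \ref{lem:cluster}(i).
\end{itemize}
The function $T$ and the section $\mathbf v$ are preserved. Hence $(\fl,t)$ defines an automorphism of $\Spec R$, whose inverse is obtained by using $-t$.

\emph{The flow preserves $\cK$.} Regard $w/(Q_1\cdots Q_s)$ as a binary form of degree $n-2s$. Its pullbacks by $\pr$ and $\fl$ define finite flat subschemes $\Delta$ and $\Delta_t$ of $\PP^1_R$. We define an isomorphism $\sigma:\Delta\to\Delta_t$ on each connected component. The components cut out by factors of $M$ are the same in both schemes. The other components meeting $\Gm$ in the closed fibre come from simple roots, and are copies of $\Spec R$. The components at $0$ and $\infty$, present only when $T(y)=0$, are identified by Lemma \ref{lem:cluster}(ii). In every case $\sigma^*x/x$ extends to a unit, and $\sigma^*x-x$ extends to a regular function. At $\infty$ this follows from $\sigma^*\check x\in\check x+t\check x^2\cO$.

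The map $\sigma$ preserves multiplicities in the fibres. It therefore identifies the reduced finite covers of $\Spec R$ that parametrize orderings $(z_i)$ of the points of $\Delta$ and of $\Delta_t$. Each component of such a cover is strictly henselian. On it, the Kummer sheaf of the unit $\sigma^*z_i/z_i$ and the Artin--Schreier sheaf of any multiple of $\sigma^*z_i-z_i$ are trivial. Hence $\cL_i(\sigma^*z_i)\cong\cL_i(z_i)$ where $T\ne0$. Taking direct images and extending by zero gives
\[
\fl^*\pi^*\cK\cong\pr^*\pi^*\cK .
\]

\emph{The flow changes $\tau$.} For isolated $l$, differentiate the factorization of $w+t\mathbf v$ with respect to $t$ at the closed point, and evaluate at $c_l$. This shows that the derivative of $Q_l(c_l)$ is $\mathbf v(c_l)/w_l(c_l)$. So the derivative of $\tau\circ\fl$ is $\lambda_{w_0}(\mathbf v(y'))\ne0$, and $(\pr,\tau\circ\fl)$ also defines an automorphism of $\Spec R$. By (F4), the sheaf $\pr^*\pi^*\cK$ has no vanishing cycles for $\tau\circ\fl$. Finally, $\fl$ differs from $\pr$ by an automorphism, so smooth base change along $\fl$ shows that $\Phi_\tau\pi^*\cK$ vanishes near $y'$.
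\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local}]
Put $E'=E_1^\vee\boxtimes\dots\boxtimes E_s^\vee$, and suppose that its generic stalk is a subquotient of $H^j_c(Y_s^{\rm gen},\cF_s)$. The sheaf $E'$ is a summand of the direct image of a lisse sheaf under the finite surjection $\Gm^{2s}\to\cQ^s$. So $E'[2s]$ is the intermediate extension of its restriction to a dense open set, and it is a simple perverse sheaf. It is therefore a subquotient of $\pH^{j+2s}(Rg_*\cK)$.

We claim that $\Phi_\tau E'$ has nonzero stalk at $\mathbf c$. \'Etale locally at $\mathbf c$, the sheaf $E'$ has $\sgn^{\boxtimes s}$ as a direct summand. On $\Gm^{2s}$ we have
\[
\tau=\sum_l\xi_l(z_{2l-1}-c_l)(z_{2l}-c_l),
\]
so (F3) and (F5) show that $(\Ql\oplus\sgn)^{\boxtimes s}$ has nonzero vanishing cycles at $\mathbf c$. Every summand other than $\sgn^{\boxtimes s}$ is constant along some factor $\cQ$, along which $\tau$ is smooth. By (F4) such a summand has no vanishing cycles. This proves the claim.

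By (F3), the perverse sheaf $\pH^{j+2s}(Rg_*\Phi_\tau\cK)$ now has $\mathbf c$ in its support. On the other hand $\cK\in\pD^{\le N}$, so $\Phi_\tau\cK\in\pD^{\le N}$. By Lemmas \ref{lem:exceptional} and \ref{lem:acyclic}, the support of $\Phi_\tau\cK$ meets $g^{-1}(\mathbf c)$ in dimension at most $d-\beta s$. The same holds for nearby fibres, since $g$ is proper. Thus (F2) gives $j+2s\le N+d-\beta s$. That is, $j\le2d-\beta s$, contrary to hypothesis.
\end{proof}

\section{Counting Primitive Normal Polynomials}\label{sec:count}
The variety $X$ is cut out in $\Aff^n$ by at most $n$ equations of degree at most $n$. For such a variety, Katz's bound \cite[Thm.~12]{Ka} shows that
\begin{equation}\label{eq:betti}
\sum_j\dim H^j_c(X,\cL_1\boxtimes\dots\boxtimes\cL_n)\le n^{cn}
\end{equation}
for all elementary $\cL_i$, where $c$ is an absolute constant. By Deligne \cite{De}, the eigenvalues of Frobenius on the groups $H^j_c$ used below have absolute value at most $q^{j/2}$. Put $\delta_1=\beta\eta/200$, so that Theorem \ref{th:vanishing} applies for $j\ge2N-2\delta_1n$. We take $C$ large enough that $n^{cn+2}\le q^{\delta_1n/2}$ and $n^4\le q^{\beta/2}$.

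\begin{proof}[Proof of Theorem \ref{th:sums}]
The map $\alpha\mapsto(\alpha^{q^{i-1}})_{i\le n}$ identifies $\cR$ with the set of $\Fq$-points of a form of $X$ inside the torus $\operatorname{Res}_{\F_{q^n}/\Fq}\Gm$. The function $\chi(\alpha)\psi(\Tr(b\alpha))$ is the trace function of a rank one sheaf on this torus \cite[Sommes trig., \S1]{SGA4}. Over $\kk$ this sheaf is $\cL_1\boxtimes\dots\boxtimes\cL_n$, where $\cL_i$ is the product of the Kummer sheaf of $\chi^{q^{n+1-i}}$ and $\cL_\psi(b^{q^{i-1}}z)$. Consecutive factors are isomorphic only if $\chi^q=\chi$ and $b^q=b$. In every other case, the trace formula, Theorem \ref{th:vanishing}(i) and \eqref{eq:betti} bound the sum by $n^{cn}q^{N-\delta_1n}\le q^{N-\delta_1n/2}$.

It remains to count $\cR$. Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions of $\Fq[x]$. With $A$ running over monic polynomials, we have
\[
|\cR|=\sum_{f\in\cA(\Fq)}\Lambda(f)=-\sum_{k=1}^nkM_k,\qquad
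M_k=\sum_{\deg A=k}\mu(A)\,\#\{f\in\cA(\Fq):A\mid f\}.
\]

Suppose $k\ge2r$. Let $\mathfrak S_k\times\mathfrak S_{n-k}$ act on $X$, and consider the part of $H^*_c(X,\Ql)$ on which it acts by the sign character of $\mathfrak S_k$. The alternating trace of Frobenius on this part is $(-1)^kM_k$; compare \cite[\S3]{Sa}. Indeed, apply the trace formula to Frobenius composed with each permutation, and group the fixed points by the polynomial $A$ whose roots are $z_1,\dots,z_k$. The signs cancel if $A$ has a repeated root. Otherwise they give the sign of Frobenius on its roots, which is $(-1)^k\mu(A)$. Theorem \ref{th:vanishing}(ii) and \eqref{eq:betti} therefore give $|M_k|\le n^{cn}q^{N-\delta_1n}$.

Suppose $k<2r$. Only squarefree $A$ with $A(0)\ne0$ contribute, and for these
\[
\#\{f\in\cA(\Fq):A\mid f\}=q^{N-k}\sum_\omega\psi(\omega(a)),
\]
where $\omega$ runs over the linear forms on $\Fq[x]/(A)$ vanishing on $V$. The terms $\omega=0$ contribute $q^{N-k}(1-q)$ to $M_k$, because the generating function of $\mu$ over polynomials prime to $x$ is $(1-qu)/(1-u)$. Group the other terms by the smallest divisor of $A$ through which $\omega$ factors. By Lemma \ref{lem:relations} they contribute at most
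\[
q^{N-k}\sum_{i=1}^kq^{k-i}\,n^{2i}q^{(1-\beta)i}=O(n^2q^{N-\beta}).
\]
Since $(q-1)\sum_{k<2r}kq^{-k}=1+O(1/q)$, we obtain $|\cR|=q^N(1+O(q^{-\delta}))$ with $\delta=\delta_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use the standard expansions of the indicator functions of primitive and of normal elements \cite{LS}. They are
\[
\frac{\phi(q^n-1)}{q^n-1}\sum_\chi\frac{\mu(o(\chi))}{\phi(o(\chi))}\chi(\alpha)
\quad\text{and}\quad
\frac{\phi_q(x^n-1)}{q^n}\sum_b\frac{\mu(o(b))}{\phi_q(o(b))}\psi(\Tr(b\alpha)).
\]
Here $o(\chi)$ is the order of $\chi$, and $o(b)\mid x^n-1$ is the $\Fq$-order of the additive character attached to $b$. Inside the first sum, the absolute values of the coefficients add up to the number of squarefree divisors of $q^n-1$, which is at most $q^{\delta n/4}$. Inside the second they add up to at most $2^n\le q^{\delta n/4}$.

The characters with $\chi^q=\chi$ factor through the norm, which on $\cR$ is the generator $(-1)^na(0)$ of $\Fq^*$. On $\cR$ their total contribution to the first sum is therefore $(q-1)/\phi(q-1)$. Likewise, if the coefficient of $x^{n-1}$ in $a$ is nonzero, the elements $b\in\Fq$ contribute $q/(q-1)$ to the second sum. Sum the first expansion, or the product of the two, over $\cR$. By Theorem \ref{th:sums}, all other terms give a relative error $O(q^{-\delta n/2})$. Each primitive polynomial has $n$ roots, and the two formulas follow.
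\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Give admissible values to the coefficients of $1$ and $x^{n-1}$ if they are not prescribed, and put $S=\{1,\dots,n-2\}\setminus I$. By Theorem \ref{th:main} it suffices to check that $S$ is $(\varepsilon/3,p)$-paired. This is clear if $I$ omits $\varepsilon n$ consecutive positions, so suppose $|I|\le(\theta_p-\varepsilon)n$. For odd $p$ there are at least $n-3-2|I|\ge n/p+2\varepsilon n-3$ integers $j$ with $j,j+1\in S$, and at most $n/p+1$ of them lie in one residue class. For $p=2$ the pairs $\{j,j+1\}$ with $j$ of a given parity are disjoint, so at least $n/2-2-|I|\ge\varepsilon n-2$ of them lie in $S$.
\end{proof}

\section{Block Companion Singer Cycles}\label{sec:singer}
For block companion matrices, the condition on the size of the field becomes a logarithmic condition on the block size. The next result therefore applies over $\F_2$.

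\begin{corollary}
Let $\varepsilon>0$, and let $C$ be as in Theorem \ref{th:main}. Let $q$ be any prime power, and let $d\ge C$ and $m\ge C\log_qd$. Suppose that $S\subseteq\{1,\dots,d-2\}$ is $(\varepsilon,p)$-paired, with $d$ in place of $n$. Choose any $a_j\in\Fq$ for $j\in\{1,\dots,d-1\}\setminus S$. Then there is an $(m,d)$-block companion Singer cycle over $\Fq$ with $C_j=a_jI_m$ for all these $j$.
\end{corollary}
\begin{proof}
Embed $\F_{q^m}$ in the algebra of $m\times m$ matrices over $\Fq$. Since $q^m\ge d^C$, Theorem \ref{th:main} gives a primitive polynomial $x^d-\sum_jC_jx^j$ over $\F_{q^m}$ with the prescribed coefficients. Its companion matrix has order $q^{md}-1$, and over $\Fq$ it is an $(m,d)$-block companion matrix.
\end{proof}

\begin{remark}
Two parts of Question \ref{q:main} remain open. First, we do not reach a fixed field with $n\to\infty$. Theorem \ref{th:vanishing} needs no lower bound on $q$, but $X\to\cA$ has degree $n!$, and the bound \eqref{eq:betti} forces $q\ge n^C$. Second, we do not treat a periodic set $S$ for which the periodicity is broken only by the prescribed values.
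\end{remark}

\end{document}
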